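\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\mo}{\mathscr P}
\newcommand{\Qi}{\mathscr Q}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title{Asymptotic equivalence for diffusion processes with unknown diffusion coefficient and their Euler scheme}
\author{Claude}
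\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the high frequency observation of a uniformly elliptic diffusion in $\R^d$ is globally asymptotically equivalent to the observation of its Euler scheme, when the drift and the diffusion matrix are both unknown and nonparametric. This answers a question of Genon-Catalot and Lar\'edo. For $n$ observations with step $\Delta_n$, a diffusion matrix of H\"older smoothness $\beta\ge1$ and a drift of smoothness $(\beta-1)\wedge1$, the Le Cam distance has the exact order $1\wedge(n\Delta_n^{\beta\wedge2})^{1/2}$, except for a logarithmic gap at $\beta=2$. The equivalence is realized by an invertible transformation of the data.
\end{abstract}

\section{Introduction}

Diffusion processes are the standard continuous time models for quantities such as prices, interest rates or positions of molecules. They solve an equation
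\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+a(X_t)^{1/2}\,dW_t,\qquad X_0=0,
\end{equation}
where $W$ is a Brownian motion in $\R^d$. In many applications the object of interest is the diffusion matrix $a$. The data are the values $X_{\Delta_n},\dots,X_{n\Delta_n}$, whose likelihood has no closed form. When $\Delta_n$ is small, it is common to proceed as if they came from the Euler scheme
\begin{equation}\label{eq:euler}
\bar X_{i+1}=\bar X_i+b(\bar X_i)\Delta_n+a(\bar X_i)^{1/2}\big(W_{(i+1)\Delta_n}-W_{i\Delta_n}\big),\qquad \bar X_0=0,
\end{equation}
which is a heteroscedastic Gaussian autoregression. This approximation underlies the usual nonparametric estimators of $a$ and $b$ (see e.g.\ \cite{FZ,Hoff,CGR}).

We want to know when this substitution is legitimate for all statistical purposes. The appropriate tool is the Le Cam distance $\Delta$, recalled in the Appendix. If the distance between two sequences of experiments tends to zero, they are called asymptotically equivalent. Every procedure for one of them then has a counterpart for the other with the same asymptotic risk, for all bounded losses.

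The nonparametric theory began with regression \cite{BL} and density estimation \cite{N96}. Diffusions were first compared with their Euler scheme by Milstein and Nussbaum \cite{MN}, in a small noise setting. Dalalyan and Rei\ss\ \cite{DR06,DR07} obtained equivalence results for ergodic diffusions with unknown drift. The result closest to ours is due to Genon-Catalot and Lar\'edo \cite{GL}. By means of random time changes, they showed that \eqref{eq:sde} and \eqref{eq:euler} are asymptotically equivalent when $d=1$, $a$ is smooth and \emph{known}, $b$ is bounded and Lipschitz, and $n\Delta_n^2\to0$. A small variance version is in \cite{Mdiff}. The case of an unknown diffusion coefficient is singled out in \cite{GL} as an important open problem, and to our knowledge it has remained open. An equivalence result for volatility is given in \cite{Reiss}, but it concerns noisy data and a volatility which is a deterministic function of time.

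An unknown $a$ creates two difficulties. First, continuous records with different diffusion coefficients typically have singular laws, so one cannot pass through the continuous experiment and Girsanov's theorem. Second, the transition densities of \eqref{eq:sde} and \eqref{eq:euler} differ by a skewness term of relative order $\sqrt{\Delta_n}$. Summed over $n$ steps, this term has variance of order $n\Delta_n$, which is not small. The data must therefore really be transformed, and the required correction depends on the unknown gradient of $a$.

Here we solve the problem in any dimension, for bounded or diverging horizon, without any recurrence assumption. Let $a$ have smoothness $\beta$, put $\beta_*=\beta\wedge2$, and let $b$ have smoothness $\beta_*-1$. For $\beta\ne2$, the two experiments are asymptotically equivalent if and only if
$$n\Delta_n^{\beta_*}\to0 .$$
In particular, for smooth $a$ the classical condition $n\Delta_n^2\to0$ is still sufficient when $a$ is unknown, and it is necessary. On a fixed time interval, equivalence holds for every $\beta>1$ and fails for Lipschitz coefficients. The precise statements are Theorems \ref{th:up} and \ref{th:low}.

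Our use of blocks is in the spirit of Mariucci's work on pure jump L\'evy processes \cite{Mlevy}, which builds on \cite{Carter}. There, each high frequency increment is replaced by its first order approximation, and the unknown function by a piecewise linear one. The data are reduced to finitely many statistics, and then redistributed by a kernel which does not involve the parameter. Our proof has similar steps, with blocks of time in place of bins of jump sizes. What is new is the way of redistributing the path. We combine a vector field that preserves the statistics of a block with one that changes exactly one of them. The result is free of the parameter, yet it acts on the law as if it were multiplied by an unknown coefficient (Lemma \ref{l:curl}). Several classical devices are also used: dyadic decompositions as in \cite{BCLZ}, preliminary estimators as in \cite{N96}, Moser's deformation of densities by a flow \cite{Moser}, the dual vector fields of Malliavin calculus \cite{Nualart}, and estimators of score matching type \cite{Hyv}.

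Section \ref{s:main} describes the parameter space and the experiments and states the results. Section \ref{s:ex} gives examples and Section \ref{s:proofs} contains the proofs. Background material is collected in the Appendix.

\section{Assumptions and main results}\label{s:main}

\subsection{The parameter space}

For $s>0$, let $r$ be the largest integer strictly smaller than $s$. We write $\|f\|_{C^s}\le L$ if $f$ and its derivatives up to order $r$ are bounded by $L$, and the derivatives of order $r$ are $(s-r)$-H\"older with constant $L$. Thus $C^1$ consists of bounded Lipschitz functions. By $C^0$ we mean the bounded Borel functions. Matrices carry the operator norm.

Fix $d\ge1$, $L\ge2$ and $\beta\ge1$, and recall that $\beta_*=\beta\wedge2$. The parameter space $\Theta_\beta$ is the set of pairs $\theta=(a,b)$ of functions on $\R^d$ such that:
\begin{itemize}
\item[(H1)] $a(x)$ is a symmetric matrix with $L^{-1}I\le a(x)\le LI$ for all $x$;
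\item[(H2)] $\|a\|_{C^\beta}\le L$ and $\|b\|_{C^{\beta_*-1}}\le L$.
\end{itemize}
Under these conditions \eqref{eq:sde} has a unique weak solution \cite{SV}.

\subsection{Definition of the experiments}

We assume throughout that $\Delta_n\to0$ and $n\Delta_n\ge1$. Let $P_\theta^n$ be the law of $(X_{i\Delta_n})_{i=1}^n$ and $\bar P_\theta^n$ that of $(\bar X_i)_{i=1}^n$. The experiments to be compared are
$$\mo_n=\big(\R^{nd},\mathscr B(\R^{nd}),\{P^n_\theta:\theta\in\Theta_\beta\}\big),\qquad
\Qi_n=\big(\R^{nd},\mathscr B(\R^{nd}),\{\bar P^n_\theta:\theta\in\Theta_\beta\}\big).$$

\subsection{Main results}

The constants $C,c>0$ below depend only on $d$, $L$ and $\beta$.

\begin{theorem}\label{th:up}
Let $\beta>1$. For $n$ large enough there is a homeomorphism $F_n$ of $\R^{nd}$, not depending on $\theta$, such that
$$\Delta(\mo_n,\Qi_n)\le\sup_{\theta\in\Theta_\beta}\big\|\bar P^n_\theta\circ F_n^{-1}-P^n_\theta\big\|_{TV}\le
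\begin{cases}C\sqrt{n\Delta_n^{\beta_*}}&\text{if }\beta\ne2,\\[2pt]
C\sqrt{n\Delta_n^2}\,\ln(1/\Delta_n)&\text{if }\beta=2.\end{cases}$$
\end{theorem}

\begin{theorem}\label{th:low}
Let $\beta\ge1$. For $n$ large enough,
$$\Delta(\mo_n,\Qi_n)\ge c\,\Big(1\wedge\sqrt{n\Delta_n^{\beta_*}}\Big).$$
For $\beta\le2$ this holds even if $b=0$ is known. For $\beta>2$ it holds even if $a=I$ is known.
\end{theorem}

\begin{corollary}
If $\beta\ge1$ and $\beta\neq2$, then $\Delta(\mo_n,\Qi_n)\asymp1\wedge(n\Delta_n^{\beta_*})^{1/2}$. Hence $\mo_n$ and $\Qi_n$ are asymptotically equivalent if and only if $n\Delta_n^{\beta_*}\to0$.
\end{corollary}

For $\beta=1$ the upper bound in the corollary is the trivial one, since $n\Delta_n\ge1$.

\begin{remark}
At $\beta=2$ the two theorems differ by a logarithmic factor. We do not know whether it can be removed.
\end{remark}

\section{Examples}\label{s:ex}

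The following statements are direct consequences of the two theorems.

\begin{ex}[Fixed horizon]
Let $\Delta_n=1/n$, as is usual for volatility estimation. The experiments are asymptotically equivalent if and only if $\beta>1$. Their distance is of order $n^{-(\beta-1)/2}$ for $1\le\beta<2$, and of order $n^{-1/2}$ for $\beta>2$. Any estimator, test or confidence set designed for \eqref{eq:euler} can be applied to the image of the diffusion data under $F_n^{-1}$. For a loss bounded by one, its risk changes by at most the bound of Theorem \ref{th:up}.
\end{ex}

\begin{ex}[Diverging horizon]
Let $\Delta_n=n^{-\gamma}$ with $0<\gamma<1$. For every $\beta\ge1$, including $\beta=2$, equivalence holds if and only if $\gamma>1/\beta_*$.
\end{ex}

\begin{ex}[Known diffusion matrix]
Fix $a$ satisfying (H1) and (H2) with $\beta>2$, and let $b$ vary in a Lipschitz ball. Restricting Theorem \ref{th:up} to this family extends to all dimensions the equivalence of \cite{GL} between discrete observations and the Euler scheme, under the same condition $n\Delta_n^2\to0$. By Theorem \ref{th:low}, this condition cannot be weakened for $a=I$.
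\end{ex}

\section{Proofs of the main results}\label{s:proofs}

Put $\eps=\sqrt{\Delta_n}$, so that $n\ge\eps^{-2}$, and assume that $\eps$ is small. We replace $X_t$ by $X_{\eps^2t}/\eps$ and $\bar X_i$ by $\bar X_i/\eps$. The sampling step becomes $1$. The coefficients become $a(\eps\,\cdot)$ and $\eps b(\eps\,\cdot)$, and we still call them $a$ and $b$. The observations are denoted by $x_0=0,x_1,\dots,x_n$, their increments by $\xi_i=x_{i+1}-x_i$, and their filtration by $(\F_i)$. We write $\varphi_a$ for the density of $\mathcal N(0,a)$, $\varphi=\varphi_I$, and $Q[y,z]=y^\top Qz$.

\subsection{Proof of Theorem \ref{th:up} for $1<\beta\le2$}\label{s:up}

The proof has four steps.
\begin{itemize}
\item Step 1: we replace $\Qi_n$ and $\mo_n$ by the endpoints of a family of explicit Markov chains indexed by $\tau\in[0,1]$ (Lemma \ref{l:one}).
\item Step 2: we find a vector field, depending on $\theta$, whose flow approximately carries the law along this family (Lemma \ref{l:oracle}).
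\item Step 3: we decompose it into fields which preserve the approximately sufficient statistics of a block (Lemmas \ref{l:suff}--\ref{l:tangent}).
\item Step 4: we replace these fields by fields which do not depend on $\theta$ (Lemma \ref{l:curl}), and conclude by Lemma \ref{l:flow}.
\end{itemize}

\subsubsection*{Step 1: the interpolating chains}

After rescaling we have
\begin{equation}\label{eq:reg}
|\nabla a|+|b|\le C\eps,\qquad|\nabla a(x)-\nabla a(y)|+|b(x)-b(y)|\le C\eps^\beta|x-y|^{\beta-1}.
\end{equation}
Let $\eta=a^{-1}$ and $\zeta=\frac12\ln\det\eta$. Their gradients satisfy the same bounds. For a linear map $G$ from $\R^d$ to the symmetric matrices, such as $\nabla\eta(x)$, define the bilinear map $S(G):\R^d\times\R^d\to\R^d$ by
$$u\cdot S(G)[y,z]=-\tfrac14\big(G(u)[y,z]+G(y)[z,u]+G(z)[u,y]\big).$$
Set
$$\Gamma(x)=a(x)S(\nabla\eta(x)),\qquad H(x,\xi)=-\tfrac14\nabla\eta(x)(\xi)[\xi,\xi]-\tr\Gamma(x)[\xi,\cdot\,].$$
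The function $H(x,\cdot)$ is a Hermite polynomial of degree three:
\begin{equation}\label{eq:H}
H(x,\cdot)\,\varphi_{a(x)}=-\tfrac14\sum_{i,j,l,m}a^{im}(x)\,\partial_ma^{jl}(x)\,\partial_{ijl}\varphi_{a(x)} .
\end{equation}
For $\tau\in[0,1]$ let $g(x,\xi)=\eta(x)[b(x),\xi]+\tau H(x,\xi)$. This is an odd polynomial in $\xi$. Its coefficients are bounded by $C\eps$ and have $(\beta-1)$-H\"older constant $C\eps^\beta$. Let $\bar g$ be its convolution in $x$ with a fixed smooth, compactly supported probability density. The coefficients of $\bar g-g$ and of $\partial_x\bar g$ are bounded by $C\eps^\beta$.

Consider the Markov chain whose increment from $x$ has the density
$$e^{\ell(x,\xi)}=\varphi_{a(x)}(\xi)\big(1+\tfrac12\sin(2\bar g(x,\xi))\big).$$
This integrates to one because $\bar g$ is odd. Let $p=p^\tau_\theta$ be the density of $(x_1,\dots,x_n)$. It is positive and continuously differentiable in $(\tau,x)$.

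\begin{lemma}\label{l:one}
The law with density $p^0_\theta$ is within total variation distance $C\sqrt n\,\eps^\beta$ of the law of the Euler scheme. The same holds for $p^1_\theta$ and the law of the sampled diffusion.
\end{lemma}

\begin{proof}
By Fact \ref{f:hell}, it suffices to bound the Hellinger distance between the transitions from a point $x$ by $C\eps^\beta$. Formula \eqref{eq:H} is covariant under affine maps, so we may take $x=0$ and $a(0)=I$. We multiply $a-I$ by a smooth cut-off at scale $c/\eps$, so that $|a-I|\le1/10$ everywhere. This preserves \eqref{eq:reg}, and changes the law of the diffusion at time one by at most $Ce^{-c/\eps^2}$ in total variation.

Let $\mathsf g_t=\varphi_{3tI/2}$ and use the notation of Fact \ref{f:par}. We have $\mathsf q_t(z,y)\le C\mathsf g_t(y-z)$ and $|\mathsf k_t(z,y)|\le C\eps t^{-1/2}\mathsf g_t(y-z)$. Hence the terms of order at least two in the parametrix series add up to at most $C\eps^2\mathsf g_1(y)$. In the first two terms we freeze $a$, $\nabla a$ and $b$ at $0$. By \eqref{eq:reg} the error is at most $C\eps^\beta(1+|y|)^C\mathsf g_1(y)$. With $\varphi_t=\varphi_{tI}$, what remains is
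$$\varphi+\tfrac12\sum_{i,j,l}\partial_ia^{jl}(0)\Big(y^i\partial_{jl}\varphi-\int_0^1\varphi_{1-t}*(y^i\partial_{jl}\varphi_t)\,dt\Big)-b(0)\cdot\nabla\varphi .$$
Since $y^i\partial_{jl}\varphi_t=-t\,\partial_{ijl}\varphi_t-\mathbf 1_{i=j}\partial_l\varphi_t-\mathbf 1_{i=l}\partial_j\varphi_t$, the bracket equals $-\frac12\partial_{ijl}\varphi$. By \eqref{eq:H} the whole expression is $\varphi\,(1+g(0,\cdot))$ with $\tau=1$.

The density $e^{\ell(0,\cdot)}$ has the same expansion and is at least $\varphi/2$. The squared Hellinger distance is therefore at most
$$C\eps^{2\beta}\int(1+|y|)^C\,\mathsf g_1^2/\varphi\le C\eps^{2\beta}.$$
For $\tau=0$, use in the same way $|\varphi(y-b)-\varphi(y)(1+b\cdot y)|\le C\eps^2\mathsf g_1(y)$.
\end{proof}

From now on probabilities refer to $p^\tau_\theta$. The construction involves a large power of two $k_0$, which is fixed at the end. For a random variable $Z$, the notation $Z=O(u)$ means the following: for every $\kappa<\infty$, if $k_0$ is large enough in terms of $\kappa$, then $\|Z\|_{L^\kappa}\le Cu$, where $C$ depends only on $\kappa,k_0,d,L,\beta$. Such bounds can be multiplied, by H\"older's inequality. By Burkholder's inequality, the maximal partial sum of $m$ martingale differences that are $O(u)$ is $O(u\sqrt m)$.

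The conditional density of $\xi_i$ is at most $Ce^{-c|\xi|^2}$. Moreover $|\E[\xi_i|\F_i]|\le C\eps$ and $\E[\xi_i\xi_i^\top|\F_i]=a(x_i)$. Hence $\max_{i\le k}|x_{s+i}-x_s|=O(\sqrt k)$ for $k\le\eps^{-2}$. With $\ell_i=\ell(x_i,\xi_i)$ we have
\begin{equation}\label{eq:scores}
\begin{aligned}
\partial_\xi\ell_i&=-\eta(x_i)\xi_i+\partial_\xi g(x_i,\xi_i)+O(\eps^\beta),\\
\partial_x\ell_i&=-\tfrac12\nabla\eta(x_i)(\cdot)[\xi_i,\xi_i]+\nabla\zeta(x_i)+O(\eps^\beta),\\
\partial_\tau\ell_i&=H(x_i,\xi_i)+O(\eps^\beta).
\end{aligned}
\end{equation}
The three left-hand sides have mean zero given $\F_i$.

\begin{lemma}\label{l:gauss}
Let $1\le m\le2\eps^{-3/2}$, $Y'=(x_{s+m}-x_s)/\sqrt m$ and $Y''=(x_{s+2m}-x_{s+m})/\sqrt m$, the chain being continued beyond time $n$ if necessary.
\begin{itemize}
\item[(i)] If $f$ is locally Lipschitz and $|f|+|\nabla f|\le(1+|\cdot|)^3$, then $\E[f(Y',Y'')|\F_s]$ is within $C\eps\sqrt m$ of the integral of $f$ against $\mathcal N(0,a(x_s))^{\otimes2}$.
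\item[(ii)] If $u\in\R^d$, $u_0\in\R$ and $|u|+|u_0|\ge1$, then $\p(|u\cdot Y'+u_0|\le t\,|\,\F_s)\le Ct^{1/24}$ for all $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Over $2m$ steps, the chain is within Hellinger distance $C\eps\sqrt m$ of the Euler scheme without drift. As $f(Y',Y'')$ has bounded second moments under both laws, its expectations differ by at most $C\eps\sqrt m$. Now drive this Euler scheme and the random walk with covariance $a(x_s)$ by the same Gaussian variables. Their difference is a martingale with increments $O(\eps\sqrt m)$. After division by $\sqrt m$ it is $O(\eps\sqrt m)$, which proves (i).

(ii) We may assume $t\le1/16$. Suppose first that $|u|=1$ and that $u_0$ is arbitrary. Conditioning on all steps but the last bounds the probability by $Ct\sqrt m$. Applying (i) to a Lipschitz bump of width $r\in[t,1]$ bounds it by $C(r+\eps\sqrt m/r)$. As $\eps\sqrt m\le Cm^{-1/6}$, this gives $C(t+m^{-1/12})$. Using the first bound if $t\le1/m$ and the second otherwise, we obtain $Ct^{1/12}$. By scaling, this proves the claim whenever $|u|\ge\sqrt t$. If $|u|<\sqrt t$, the event forces $|Y'|\ge t^{-1/2}/2$, and Markov's inequality applies.
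\end{proof}

\subsubsection*{Step 2: transport when the parameter is known}

Let $K$ be the largest power of two not exceeding $\eps^{-2\beta/3}$, and put
$$r_k=\eps^\beta k^{(\beta-1)/2}.$$
For $k\le K$ we have $\eps\sqrt k\le\eps^{1/3}$, $\eps^2\sqrt k\le r_k$ and $kr_k\le1$.

A \emph{block} is an interval $B=[s,s+k]\subseteq[0,n]$ whose length $|B|=k\le K$ is a power of two dividing $s$. We write $x_B=x_s$ and $\F_B=\F_s$, and call $B'$ and $B''$ the two halves of $B$. Sums over $i\in B$ run over $s\le i<s+k$. Maximal blocks are called \emph{roots}. There are $\lfloor n/K\rfloor$ roots of length $K$, followed by at most one of each smaller length. A block $B$ which is not a root is a half of a block $B^+$. Put
$$Y_B=\frac{x_{s+k}-x_s}{\sqrt k},\qquad Z_B=\frac{2x_{s+k/2}-x_s-x_{s+k}}{\sqrt k}\quad(k\ge2).$$

A \emph{field on $B$} is a vector field $v=(v_j)_j$ on $\R^{nd}$ such that $v_j=0$ unless $s<j<s+k$. We write $vF=\sum_jv_j\cdot\partial_{x_j}F$ for the derivative of a function or a field $F$ along $v$, and $\dot v_i=v_{i+1}-v_i$. Define
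\begin{equation}\label{eq:D}
\D v=\frac{\dv(pv)}{p}=\dv v+\sum_{i}\big(\dot v_i\cdot\partial_\xi\ell_i+v_i\cdot\partial_x\ell_i\big).
\end{equation}
If $v$ is a field on $B$ which is polynomial in the interior variables of $B$, integration by parts shows that $\D v$ has mean zero given all the other variables.

For $k\ge2$ let $t_j=k^{-1/2}\min(j-s,s+k-j)$, $s\le j\le s+k$. For a bilinear map $\Gamma$ define a field on $B$ by
$$w_B(\Gamma)_j=t_j\,\omega_B(\Gamma),\qquad\omega_B(\Gamma)=k^{-1/2}\,\Gamma[Y_B,Z_B].$$
It leaves $Y_B$ fixed and moves $Z_B$ with velocity $\omega_B(\Gamma)$. Put $\Gamma_B=\Gamma(x_B)$ and $\Omega_B=\sum_{i\in B}t_i\,\partial_x\ell_i$.

\begin{lemma}\label{l:oracle}
For fixed $\Gamma$ with $|\Gamma|\le1$, we have $\D w_B(\Gamma)=O(1)$. Moreover,
$$\partial_\tau\ln p+\sum_{|B|\ge2}\D w_B(\Gamma_B)=\sum_{|B|\ge2}\mathcal E_B+O(\sqrt n\,\eps^\beta),$$
where $\mathcal E_B$ is a function of the path on $B$, $\E[\mathcal E_B|\F_B]=0$, and
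\begin{equation}\label{eq:EB}
\mathcal E_B=\omega_B(\Gamma_B)\cdot\Omega_B+O(\eps^\beta)=O(r_k).
\end{equation}
\end{lemma}

\begin{proof}
The variables $\partial_\xi\ell_i+\eta(x_B)\xi_i$, $i\in B$, are $O(\eps\sqrt k)$ and have conditional means $O(\eps)$. Since $\dot t_i=\pm k^{-1/2}$, it follows that $\sum_i\dot t_i\,\partial_\xi\ell_i=-\eta(x_B)Z_B+O(\eps\sqrt k)$. Also $\Omega_B=O(\eps k)$, because it is a martingale sum. Therefore
\begin{equation}\label{eq:Dw}
\D w_B(\Gamma)=k^{-1/2}\big(\tr\Gamma[Y_B,\cdot\,]-\eta(x_B)Z_B\cdot\Gamma[Y_B,Z_B]\big)+\omega_B(\Gamma)\cdot\Omega_B+O(\eps|\Gamma|).
\end{equation}
This proves the first claim.

Let $h_B=k^{-1/2}H(x_B,Y_B)$ and $\tilde h_B=h_B-\E[h_B|\F_B]$. By \eqref{eq:H} and Lemma \ref{l:gauss}(i), $\tilde h_B=h_B+O(\eps^2)$. Expanding the cubic gives the identity
$$\sqrt2\,H\Big(x,\frac{y+z}{\sqrt2}\Big)+\sqrt2\,H\Big(x,\frac{y-z}{\sqrt2}\Big)-H(x,y)=\eta(x)z\cdot\Gamma(x)[y,z]-\tr\Gamma(x)[y,\cdot\,].$$
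Replacing $x_{B''}$ by $x_B$ in the first argument of $H$ changes $h_{B''}$ by $O(k^{-1/2}r_k)=O(\eps^\beta)$. Together with \eqref{eq:Dw}, this shows that
$$\mathcal E_B:=\tilde h_{B'}+\tilde h_{B''}-\tilde h_B+\D w_B(\Gamma_B)$$
satisfies \eqref{eq:EB}.

Summing over $B$, we see that the remainder in the statement is
$$\sum_i\big(\partial_\tau\ell_i-\tilde h_{[i,i+1]}\big)+\sum_{B\text{ root}}\tilde h_B .$$
Both are martingale sums. The first is $O(\sqrt n\,\eps^\beta)$ by \eqref{eq:scores}. The second is $O(\eps\sqrt{1+n/K^2})$, which is $O(\sqrt n\,\eps^\beta)$ by the choice of $K$ and because $n\ge\eps^{-2}$.
\end{proof}

\subsubsection*{Step 3: the statistics of a block}

Let $B=[s,s+k]$ and $y_i=(x_i-x_s)/\sqrt k$. Consider triples $\lambda=(Q,G,q)$, where $Q$ is a symmetric matrix, $G$ is as above and $q\in\R^d$. Define
$$T_B(\lambda)=\frac1{\sqrt k}\sum_{i\in B}\Big\{-\frac12\Big(Q+G\Big(y_i+\frac{\tau\xi_i}{2\sqrt k}\Big)\Big)[\xi_i,\xi_i]+q\cdot y_i\Big\}.$$
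This is linear in $\lambda$ and does not involve $\theta$. Fix an orthonormal basis $(e)$ of the space of triples, made of vectors $(Q,G,0)$, said to be of the first kind, and vectors $(0,0,q)$, said to be of the second kind. Let
$$\lambda_B=\big(\sqrt k\,\eta(x_B),\,k\nabla\eta(x_B),\,k\nabla\zeta(x_B)\big)=\sum_e\lambda_{B,e}\,e,\qquad\rho_B=\ln p-T_B(\lambda_B).$$
For a displacement $v=(v_s,\dots,v_{s+k})$ put
$$\|v\|=\Big(\sum_{i\in B}|\dot v_i|^2\Big)^{1/2}+\max_j|v_j| .$$
The next lemma says that $T_B$ is approximately sufficient, given the endpoints of $B$.

\begin{lemma}\label{l:suff}
$\sup\{|v\rho_B|:\|v\|\le1,\ v_s=v_{s+k}=0\}=O(kr_k)$.
\end{lemma}

\begin{proof}
Let $\eta^\circ$ and $\zeta^\circ$ be the remainders in the first order Taylor expansions of $\eta$ and $\zeta$ at $x_B$. In \eqref{eq:scores}, replacing $g(x_i,\cdot)$ by $g(x_B,\cdot)$ costs $O(r_k)$. The cubic part of $g(x_B,\cdot)$ is exactly the term containing $\tau$ in $T_B(\lambda_B)$. Its linear part does not contribute to $v\ln p$, because $\sum_i\dot v_i=0$. Hence
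\begin{equation}\label{eq:rho}
v\rho_B=\sum_{i\in B}\dot v_i\cdot\big(-\eta^\circ(x_i)\xi_i+O(r_k)\big)
+\sum_{i\in B}v_i\cdot\big(-\tfrac12\nabla\eta^\circ(x_i)(\cdot)[\xi_i,\xi_i]+\nabla\zeta^\circ(x_i)+O(\eps^\beta)\big),
\end{equation}
where the $O$ terms do not depend on $v$. The first bracket is $O(\sqrt k\,r_k)$ and the second is $O(r_k)$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{defn}
A function $F$ of the path on $B$ is \emph{tame} if $F$ and $\sup_{\|v\|\le1}|vF|$ are $O(1)$. A field $\Phi$ on $B$, depending on the path on $B$, is \emph{tame} if $\|\Phi\|$, $\sup_{\|v\|\le1}\|v\Phi\|$ and $\D\Phi$ are $O(1)$. In these suprema $v$ may move the endpoints.
\end{defn}

Sums and products of tame functions are tame. The product of a tame function and a tame field is tame, since $\D(F\Phi)=F\,\D\Phi+\Phi F$. A field which is tame on a half of $B$ is tame on $B$. By Lemma \ref{l:oracle}, $w_B(\Gamma)$ is tame for fixed $|\Gamma|\le1$.

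\begin{lemma}\label{l:dual}
For $k\ge k_0$ there are tame fields $\Psi_e=\Psi_{B,e}$ on $B$, not depending on $\theta$, such that $\Psi_eT_B(e')=\mathbf 1_{e=e'}$. They are polynomials in $(\tau,x)$ divided by a polynomial $\det M_B\ge0$ which satisfies $1/\det M_B=O(1)$. Furthermore,
\begin{equation}\label{eq:divpsi}
\dv\Psi_e=-\lambda_{B,e}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
For $s<j<s+k$ we have $\partial_{x_j}T_B(\lambda)=k^{-1/2}f_j+k^{-1}q$, where
$$f_j=f_j(\lambda)=(Q+G(y_{j-1}))(\xi_j-\xi_{j-1})+k^{-1/2}\pi_G(\xi_{j-1},\xi_j)$$
and $\pi_G$ is a homogeneous quadratic polynomial with coefficients bounded by $C|G|$. For $|\lambda|\le1$ we have $f_j=O(1)$. Since $|vy_j|\le2k^{-1/2}\|v\|$ and $\max_j(|y_j|+k^{-1/2}|\xi_j|)=O(1)$, we also have
\begin{equation}\label{eq:vf}
\sup_{\|v\|\le1}\sum_j|vf_j|^2=O(1).
\end{equation}

Let $\Phi_e$ be the gradient of $T_B(e)$ in the interior variables, multiplied by $k$ if $e$ is of the second kind. These fields are tame. Indeed, for the first kind the two norm bounds follow from \eqref{eq:vf} and $f_j=O(1)$, and
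$$\D\Phi_e=k^{-1/2}\sum_jp^{-1}\dv_{x_j}(pf_j).$$
The $j$-th summand is $O(1)$, is $\F_{j+1}$-measurable and has mean zero given $\F_{j-1}$. Separating even and odd $j$ gives $\D\Phi_e=O(1)$. For the second kind, $\Phi_e$ shifts all interior points by $q$. Then \eqref{eq:D} consists of two boundary terms and a martingale sum, so $\D\Phi_e=O(1+\eps\sqrt k)$.

Let $M=M_B$ be the matrix with entries $M_{ee'}=\Phi_eT_B(e')$. If $e=(0,0,q)$ and $e'=(Q,G,0)$, the shift changes only the $y_i$ and the two extreme increments. Thus $M_{ee'}$ equals $-\frac1{2k}\sum_{s<i<s+k}G(q)[\xi_i,\xi_i]$, plus a polynomial in $(\xi_s,\xi_{s+k-1},y_{s+k-1})$ with bounded coefficients. This is tame. The other entries have the form $k^{-1}\sum_jf_j(e)\cdot f_j(e')$ or $k^{-3/2}\sum_jf_j(e)\cdot q$, or are bounded constants. They are tame by \eqref{eq:vf}.

We now show that $1/\det M=O(1)$. A diagonal conjugation turns $M$ into the symmetric matrix $M^\circ$ given by
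$$\lambda^\top M^\circ\lambda=\frac1k\sum_j|f_j(\lambda)+q|^2 .$$
Fix a unit vector $\lambda$, a number $t\in(0,1)$ and an integer $J\le k_0/100$. Cut $B$ into $J$ consecutive stretches of at least $k/(2J)$ steps. Call $j$ admissible if $j-1$ and $j+1$ lie in the second half of the same stretch. Each stretch contains at least $c_Jk$ admissible indices.

Condition on the past at the beginning of a stretch, and suppose that $|y|\le t^{-1/2}$ at that time. Let $j$ be admissible in this stretch. The pair $(Q+G(y_{j-1}),q)$ is an affine function of the normalized increment between the beginning of the stretch and $j-1$. One of its coefficients is at least $c_J't^{1/2}$ in modulus. By Lemma \ref{l:gauss}(ii), the norm of the pair exceeds $t^{3/4}$ except with probability $C_Jt^{1/96}$. When it does, some coordinate of $f_j+q$ is a polynomial of degree at most two in $(\xi_{j-1},\xi_j)$ with a constant or linear coefficient of modulus at least $ct^{3/4}$. By Fact \ref{f:cw}, the event $|f_j+q|\le t$ therefore has conditional probability at most $C_Jt^{1/96}$.

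If $\lambda^\top M^\circ\lambda\le c_Jt^2/2$, this event occurs for at least half of the admissible indices of every stretch. Markov's inequality, applied stretch after stretch, gives
$$\p\big(\lambda^\top M^\circ\lambda\le c_Jt^2/2\big)\le C_Jt^{J/96}+\p\big(\max_j|y_j|>t^{-1/2}\big)\le C_Jt^{J/96}.$$
Next, if $|M^\circ|\le1/u$ and the smallest eigenvalue of $M^\circ$ is at most $u$, then $\lambda^\top M^\circ\lambda\le3u$ at some point of a $u^2$-net of the unit sphere. The net has at most $Cu^{-C}$ points, with $C$ independent of $J$. As $|M^\circ|=O(1)$ and $J$ can be taken arbitrarily large with $k_0$, we obtain $1/\det M=O(1)$.

By Cramer's rule the entries of $M^{-1}$ are tame. The fields $\Psi_e=\sum_{e'}(M^{-1})_{ee'}\Phi_{e'}$ then have the required properties. Finally, $\dv\Psi_e=\D\Psi_e-\lambda_{B,e}-\Psi_e\rho_B$, so \eqref{eq:divpsi} follows from Lemma \ref{l:suff} and $kr_k\le1$.
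\end{proof}

For $k\ge k_0$ and a fixed bilinear map $\Gamma$, define
$$w^B(\Gamma)=\sum_{A\subseteq B,\ |A|\ge2}w_A(\Gamma),\qquad R_B(\Gamma)=\sum_e\big(w^B(\Gamma)T_B(e)\big)\Psi_{B,e},$$
$$U_B(\Gamma)=\begin{cases}w^B(\Gamma)-R_B(\Gamma)&\text{if }k=k_0,\\
w_B(\Gamma)-R_B(\Gamma)+R_{B'}(\Gamma)+R_{B''}(\Gamma)&\text{if }k>k_0.\end{cases}$$
These fields are linear in $\Gamma$ and do not involve $\theta$.

\begin{lemma}\label{l:tangent}
For $|\Gamma|\le1$ the fields $R_B(\Gamma)$ and $U_B(\Gamma)$ are tame. Moreover, $U_B(\Gamma)T_B(\lambda)=0$ for all $\lambda$.
\end{lemma}

\begin{proof}
By construction $w^B-R_B$ annihilates every $T_B(\lambda)$. As a function of the interior variables of $B'$, each $T_B(\lambda)$ equals some $T_{B'}(\lambda')$ plus a constant, and likewise for $B''$. For $k>k_0$ we have
$$U_B=(w^B-R_B)-(w^{B'}-R_{B'})-(w^{B''}-R_{B''}),$$
so the last claim follows.

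It remains to prove that the function $w^B(\Gamma)T_B(e)$ is tame. Let $e=(Q,G,q)$, and let $A\subseteq B$ be a block of length $m$, with its own tent $(t_i)$. Write $y_A=(x_A-x_B)/\sqrt k$. Differentiating $T_B(e)$ gives
\begin{equation}\label{eq:wT}
w_A(\Gamma)T_B(e)=-\frac1{\sqrt{km}}\,\Gamma[Y_A,Z_A]\cdot(Q+G(y_A))Z_A+\frac mk\,\Gamma[Y_A,Z_A]\cdot E_A,
\end{equation}
where
$$E_A=m^{-3/2}\sum_{i\in A}\Big\{t_i\big(q-\tfrac12G(\cdot)[\xi_i,\xi_i]\big)-\dot t_i\,G(x_i-x_A)\xi_i+\tau\dot t_i\,S(G)[\xi_i,\xi_i]\Big\}.$$
The terms containing $\dot t_i$ contribute $O(m^{-1/2})$ to $E_A$. Centering $\xi_i\xi_i^\top$ in the remaining term, we see that $E_A$ is a bounded $\F_A$-measurable vector plus $O(m^{-1/2}+\eps\sqrt m)$.

Both scalar products in \eqref{eq:wT} are $O(1)$. The first is odd in $(Y_A,Z_A)$, and $\Gamma[Y,Z]$ is centered when $Y,Z$ are independent centered Gaussian vectors. By Lemma \ref{l:gauss}(i), their means given $\F_A$ are $O(\eps\sqrt m)$ and $O(m^{-1/2}+\eps\sqrt m)$ respectively. Hence the sum of \eqref{eq:wT} over the $k/m$ blocks of length $m$ is
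$$O\Big(\frac{1+\eps\sqrt k}m+\sqrt{\frac mk}+\frac1{\sqrt m}+\eps\sqrt m\Big).$$

Now let $\|v\|\le1$ and $|\dot v|_A^2=\sum_{i\in A}|\dot v_i|^2$. Uniformly in $v$, we have
$$|vY_A|+|vZ_A|+|vE_A|\le O(1)\,|\dot v|_A,\qquad|vy_A|\le2k^{-1/2}.$$
Since $\sum_{|A|=m}|\dot v|_A^2\le1$, the derivative of the same sum along $v$ is $O(1/m+\sqrt{m/k})$. Both bounds add up to $O(1)$ over the dyadic $m\le k$.
\end{proof}

\subsubsection*{Step 4: removing the parameter}

For two fields $\Psi$ and $U$ on $B$, let
$$\curl(\Psi,U)=(\dv\Psi)\,U-(\dv U)\,\Psi+\Psi U-U\Psi .$$
This is the divergence of the antisymmetric matrix $U\Psi^\top-\Psi U^\top$. Consequently, for smooth $F$,
\begin{equation}\label{eq:curl}
\dv\curl(\Psi,U)=0,\qquad\curl(\Psi,U)F=\dv\big((UF)\Psi-(\Psi F)U\big).
\end{equation}
The following lemma is the heart of the proof. It shows that the parameter-free field $-\curl(\Psi_e,U)$ has almost the same effect on $p$ as $\lambda_{B,e}U$.

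\begin{lemma}\label{l:curl}
Let $U$ be a tame field on $B$, smooth where the fields of Lemma \ref{l:dual} are, which annihilates every $T_B(\lambda)$. Put $\tilde U=\curl(\Psi_e,U)+\lambda_{B,e}U$. Then $\|\tilde U\|=O(1)$ and
$$\D\tilde U=\tilde U\rho_B=O(kr_k).$$
\end{lemma}

\begin{proof}
The vector $\lambda_B$ does not depend on the interior variables of $B$. By \eqref{eq:curl},
$$\dv\tilde U=\lambda_{B,e}\dv U,\qquad\tilde U\,T_B(\lambda_B)=-\lambda_{B,e}\dv U .$$
These two terms cancel in $\D\tilde U$, which leaves $\tilde U\rho_B$. Next,
$$\tilde U=(\dv\Psi_e+\lambda_{B,e})\,U-(\dv U)\,\Psi_e+\Psi_eU-U\Psi_e .$$
The first coefficient is $O(1)$ by \eqref{eq:divpsi}, and $\dv U=\D U-U\rho_B=O(1)$. The last two terms have norm $O(1)$ by tameness. Thus $\|\tilde U\|=O(1)$, and Lemma \ref{l:suff} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:up} for $1<\beta\le2$]
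Lemma \ref{l:curl} handles coefficients which are affine in $\lambda_B$. As $\Gamma_B$ is not of this form, we linearize it around an estimator computed outside $B$.

\emph{Preliminary estimators.} For a root $N$ of length $K$, let $\sqrt K\,\tilde\eta_N$ and $K\tilde G_N$ be the first two components of $-\sum_e(\dv\Psi_{N,e})\,e$. By \eqref{eq:divpsi},
\begin{equation}\label{eq:pilot0}
\tilde\eta_N=\eta(x_N)+O(K^{-1/2}),\qquad\tilde G_N=\nabla\eta(x_N)+O(K^{-1}).
\end{equation}
For a block $B$, let $N=N(B)$ be the last root of length $K$ ending no later than the beginning of $B$. If $B\subseteq[0,K]$, take $N=[K,2K]$ instead. Let $\hat\eta_B$ be the Euclidean projection of $\tilde\eta_N+\tilde G_N(x_B-x_N)$ on $\{L^{-1}I\le Q\le LI\}$. Let $\hat G_B$ be the projection of $\tilde G_N$ on a ball of radius $C\eps$ containing all possible values of $\nabla\eta$. Since $|x_B-x_N|=O(\sqrt K)$ and $r_K\le1/K$,
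\begin{equation}\label{eq:pilot}
\hat\eta_B=\eta(x_B)+O(K^{-1/2}),\qquad\hat G_B=\nabla\eta(x_B)+O(K^{-1}).
\end{equation}
These estimators do not depend on the interior variables of $B$.

Put $\hat a_B=\hat\eta_B^{-1}$ and $\hat\Gamma_B=\hat a_BS(\hat G_B)$. Then $\hat\Gamma_B=\Gamma_B+O(K^{-1})$, because $\eps\sqrt K\le1$. Define an affine function of $\lambda=(Q,G,q)$ by
$$\Lambda_B(\lambda)=\hat a_BS(G/k)-\hat a_B\big(Q/\sqrt k-\hat\eta_B\big)\hat a_BS(\hat G_B)=:\Lambda_{B,0}+\sum_e\lambda_e\Lambda_{B,e}.$$
We have $|\Lambda_{B,e}|\le C/k$. Dropping the index $B$ and the argument $x_B$ on the right-hand side, we get from \eqref{eq:pilot}
\begin{equation}\label{eq:lin}
\begin{aligned}
\Gamma_B-\Lambda_B(\lambda_B)&=(a-\hat a)S(\nabla\eta-\hat G)+\big(a-\hat a+\hat a(\eta-\hat\eta)\hat a\big)S(\hat G)\\
&=O(K^{-3/2}+\eps K^{-1})=O(\eps^\beta).
\end{aligned}
\end{equation}

\emph{The vector field.} Define
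$$V_B=U_B(\Lambda_{B,0})-\sum_e\curl\big(\Psi_{B,e},U_B(\Lambda_{B,e})\big),\qquad
V=\sum_BV_B+\sum_{B\text{ root}}R_B(\hat\Gamma_B).$$
Here and in \eqref{eq:dec}, $B$ runs over blocks of length at least $k_0$. The field $V$ depends on $\tau$ but not on $\theta$. Expanding $\Lambda_{B,e}$ in a fixed basis and using Lemmas \ref{l:tangent} and \ref{l:curl} together with \eqref{eq:lin}, we obtain
\begin{equation}\label{eq:VB}
\D\big(V_B-U_B(\Gamma_B)\big)=-\sum_e\tilde U_e\,\rho_B+O(\eps^\beta)=O(r_k),
\end{equation}
where $\tilde U_e$ is the field of Lemma \ref{l:curl} built from $\Psi_{B,e}$ and $U_B(\Lambda_{B,e})$. The definition of $U_B$ gives the identity
\begin{equation}\label{eq:dec}
\begin{aligned}
V-\sum_{|A|\ge2}w_A(\Gamma_A)={}&\sum_B\big(V_B-U_B(\Gamma_B)\big)+\sum_{B\text{ not a root}}R_B(\Gamma_{B^+}-\Gamma_B)\\
&+\sum_{B\text{ root}}R_B(\hat\Gamma_B-\Gamma_B)+\sum_{|B|=k_0}\ \sum_{A\subseteq B}w_A(\Gamma_B-\Gamma_A)-{\sum_A}'w_A(\Gamma_A).
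\end{aligned}
\end{equation}
The last sum is over the boundedly many blocks contained in roots shorter than $k_0$. After applying $\D$, the terms of the five sums are respectively $O(r_k)$, $O(r_k)$, $O(K^{-1})$, $O(\eps^\beta)$ and $O(\eps)$.

\emph{Truncation.} These fields are singular where some $\det M_B$ vanishes. Let
$$\Upsilon=|x|^2+\sum_B(\det M_B)^{-1},\qquad\chi_R=\chi(\Upsilon/R),$$
where $\chi:\R\to[0,1]$ is smooth, compactly supported and equal to one on $[0,1]$. If $v$ is $V$ or one of the terms in \eqref{eq:dec}, then
\begin{equation}\label{eq:cut}
\E|\D(\chi_Rv)-\D v|\le\|\D v\|_{L^2}\,\p(\Upsilon>R)^{1/2}+CR^{-1}\E|v\Upsilon| .
\end{equation}
We now fix $k_0$ so large that all the moments used in this proof are available. By Lemma \ref{l:dual}, for fixed $n$ the right-hand side tends to zero as $R\to\infty$, uniformly in $\tau$ and $\theta$. Integration by parts is therefore legitimate for each term of \eqref{eq:dec}: its image under $\D$ has mean zero given the variables outside the interior of its block.

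\emph{Conclusion.} Consider the images under $\D$ of two terms of the same sum in \eqref{eq:dec}, on different blocks of the same length. Suppose that the blocks both lie in $[0,K]$, or both lie in $[K,n]$. Then the earlier term does not depend on the interior variables of the later block, so the two are orthogonal in $L^2$. The $\mathcal E_B$ of a given length are orthogonal too. There are at most $n/k$ blocks of length $k$. The roots contribute at most $C(\sqrt{n/K}+\ln K)/K\le C\sqrt n\,\eps^\beta$, and $\eps\le\sqrt n\,\eps^\beta$. Lemma \ref{l:oracle} now yields
\begin{equation}\label{eq:final}
\|\partial_\tau\ln p+\D V\|_{L^2}\le C\sum_k\sqrt{\frac nk}\,r_k=C\sqrt n\,\eps^\beta\sum_kk^{(\beta-2)/2},
\end{equation}
where $k$ runs over the powers of two up to $K$. The last sum is bounded if $\beta<2$, and is at most $C\ln(1/\eps)$ if $\beta=2$.

The field $\chi_RV$ is Lipschitz in $(\tau,x)$, has compact support and does not depend on $\theta$. By \eqref{eq:cut}, for $R$ large it satisfies \eqref{eq:final} in $L^1$, with a larger constant. Let $F_n$ be its flow from $\tau=0$ to $\tau=1$, written in the original scale. Lemmas \ref{l:flow} and \ref{l:one} give the total variation bound. The maps $F_n$ and $F_n^{-1}$ then bound the two deficiencies.
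\end{proof}

\subsection{Proof of Theorem \ref{th:up} for $\beta>2$}

We may assume that $\beta=2+\gamma$ with $0<\gamma\le1$. Then $\nabla^2a$ is bounded by $C\eps^2$ and has $\gamma$-H\"older constant $C\eps^{2+\gamma}$. We use the construction of Section \ref{s:up} for smoothness $2$, so that $r_k=\eps^2\sqrt k$ and $K\asymp\eps^{-4/3}$. The logarithm in \eqref{eq:final} comes from three families of terms of order $r_k$. We cancel their leading parts by adding fields to $V$.

In this subsection the exponent $c>0$ may depend on the order of the moment. Call a term attached to a block of length $k$ \emph{negligible} if it is
$$O\big(r_k(k^{-1/2}+\eps^c+k/K)\big).$$
The factor in brackets has a bounded sum over the dyadic $k\le K$.

\emph{Estimating the second derivative.} Let $m$ be a multiple of $K$ in $[\eps^{-3/2},2\eps^{-3/2}]$. In the three families, blocks beginning before time $(d+2)m$ contribute at most $C\sqrt m\,\eps^2\ln(1/\eps)\le C\sqrt n\,\eps^2$. Blocks shorter than $k_0$ contribute at most $C\sqrt n\,\eps^2$. We leave all of these unchanged.

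For any other block $B$, take roots $N_0,\dots,N_d=N(B)$ whose starting times are $m$ apart. Let $z_j=(x_{N_j}-x_{N_{j-1}})/\sqrt m$. By \eqref{eq:pilot0},
$$\frac{\tilde G_{N_j}-\tilde G_{N_{j-1}}}{\eps^2\sqrt m}=\eps^{-2}\nabla^2\eta(x_B)(z_j,\cdot\,)+O(\eps^{1/12}+\eps^{\gamma/4}),\qquad j=1,\dots,d.$$
Apply Lemma \ref{l:gauss}(ii) to the distance from $z_j$ to a linear hyperplane containing $z_1,\dots,z_{j-1}$. This shows that $\mathsf d=\det(z_1,\dots,z_d)$ satisfies $|\mathsf d|\ge t^d$ except with probability $Ct^{1/24}$. Take for $t$ a sufficiently small positive power of $\eps$. Solve the linear system by Cramer's rule, with $1/\mathsf d$ replaced by $\mathsf d/\max(\mathsf d^2,t^{2d})$, and project the resulting estimate of $\nabla^2\eta(x_B)$ on a ball of radius $C\eps^2$. This estimator is $\F_B$-measurable, locally Lipschitz on $\{\Upsilon<\infty\}$, and has error $O(\eps^{2+c})$.

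Combining it with \eqref{eq:pilot}, we can estimate $\nabla^2\zeta$ and $\nabla\Gamma$ at $x_B$ with error $O(\eps^{2+c})$. Likewise we can estimate $\Gamma$ and $a\nabla\eta$ at $x_B$ with error $O(\eps^{1+c})$.

It now suffices to write each of the three terms as $\D v$ plus a negligible term, where $v$ is a linear combination of boundedly many parameter-free tame fields on $B$. The coefficients must be $\F_B$-measurable, and the above estimators must determine them up to $O(r_k\eps^c)$. Indeed, we then subtract from $V$ the field $\hat v$ with estimated coefficients, and $\D(v-\hat v)$ is negligible.

\emph{(a) The term $\D R_B(\Gamma_{B^+}-\Gamma_B)$.} We have
$$\Gamma_{B^+}-\Gamma_B=\nabla\Gamma(x_B)(x_{B^+}-x_B)+O\big(r_k(\eps\sqrt k)^\gamma\big).$$
So we can take $v=R_B\big(\nabla\Gamma(x_B)(x_{B^+}-x_B)\big)$.

\emph{(b) The term \eqref{eq:VB}.} Let
$$F=k\sum_{i\in B}\Big\{-\tfrac14\nabla^2\eta(x_B)(y_i,y_i)[\xi_i,\xi_i]+\tfrac12\nabla^2\zeta(x_B)[y_i,y_i]\Big\}.$$
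By \eqref{eq:rho}, Lemma \ref{l:suff} holds for $\rho_B-F$ with the better bound $O(kr_k(k^{-1/2}+\eps^c))$.

The function $F$ is a linear combination of the entries of $k^{-1/2}\sum_iy_i^{\otimes2}\otimes\xi_i^{\otimes2}$ and $k^{-1/2}\sum_iy_i^{\otimes2}$. Its coefficients are fixed multiples of the entries of $k^{3/2}\nabla^2\eta(x_B)$ and $k^{3/2}\nabla^2\zeta(x_B)$, and so are $O(kr_k)$. The first and second derivatives of the two normalized sums, in directions of norm at most one, are uniformly $O(1)$. Hence their derivatives along a tame field are tame functions.

For $U$ and $\tilde U$ as in Lemma \ref{l:curl}, formula \eqref{eq:curl} gives
$$\D\big((UF)\Psi_e-(\Psi_eF)U\big)=\tilde UF+(UF)(\Psi_e\rho_B)-(\Psi_eF)(U\rho_B).$$
The right-hand side equals $\tilde U\rho_B+O\big(kr_k(k^{-1/2}+\eps^c+kr_k)\big)$. Now $kr_k\le k/K$ and $|\Lambda_{B,e}|\le C/k$. With $U_e=U_B(\Lambda_{B,e})$, we can therefore take
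$$v=-\sum_e\big((U_eF)\Psi_e-(\Psi_eF)U_e\big).$$

\emph{(c) The term $\mathcal E_B$.} For a $d\times d$ matrix $Q$, put $u_i=k^{-1}t_iQ\xi_i$ and $\bar u=k^{-1}\sum_{i\in B}u_i$. Let $\Xi(Q)$ be the field on $B$ with increments $u_i-\bar u$. Suppose that $|Q|\le1$. The maximal partial sum of the $u_i$ is $O(1)$, so $\|\Xi(Q)\|=O(1)$ and $\bar u=O(1/k)$. Also $\|v\,\Xi(Q)\|\le C\|v\|$ for every displacement $v$. We have
$$\dv\Xi(Q)=\Big(1-\frac1k\Big)\frac1k\sum_it_i\tr Q,\qquad\bar u\cdot\sum_i\partial_\xi\ell_i=O(k^{-1/2}).$$
Writing $\Xi(Q)_i=\sum_{j<i}u_j-(i-s)\bar u$, we can express $\sum_i\Xi(Q)_i\cdot\partial_x\ell_i$ through two martingale sums, which shows that it is $O(\eps\sqrt k)$. Hence
$$\D\,\Xi(Q)=\frac1k\sum_{i\in B}t_i\big(\tr Q+Q\xi_i\cdot\partial_\xi\ell_i\big)+O(k^{-1/2}+\eps\sqrt k).$$
The summands are martingale differences, so $\Xi(Q)$ is tame.

Let $Q_j=\frac12a(x_B)\partial_j\eta(x_B)=O(\eps)$ for $j=1,\dots,d$. By \eqref{eq:scores}, the martingale differences $\tr Q_j+Q_j\xi_i\cdot\partial_\xi\ell_i-\partial_{x^j}\ell_i$ are $O(\eps^2\sqrt k)$. Therefore
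$$k\,\D\,\Xi(Q_j)=\Omega_B^j+O\big(\eps k(k^{-1/2}+\eps\sqrt k)\big).$$
Moreover $\Xi(Q_j)Y_B=0$ and $\Xi(Q_j)Z_B=O(\eps k^{-1/2})$. The derivative of $k\,\omega_B(\Gamma_B)$ along $\Xi(Q_j)$ is thus $O(\eps^2)$. By \eqref{eq:EB}, $\mathcal E_B-\D v$ is negligible for
$$v=\sum_{j=1}^dk\,\omega_B^j(\Gamma_B)\,\Xi(Q_j).$$
This field is a combination of tame fields of the form $Y_B^iZ_B^l\,\Xi(Q)$. Its coefficients are $\sqrt k$ times products of entries of $\Gamma_B$ and $Q_j$, as required.

\smallskip
The added fields involve only $\F_B$-measurable estimators, so the truncation and orthogonality arguments apply unchanged. The corrected field satisfies \eqref{eq:final} with right-hand side $C\sqrt n\,\eps^2$, and we conclude as before.\qed

\subsection{Proof of Theorem \ref{th:low}}

Markov kernels contract the total variation distance. Hence, for any $\theta_0,\theta_1\in\Theta_\beta$,
\begin{equation}\label{eq:two}
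2\Delta(\mo_n,\Qi_n)\ge\Big|\,\|P^n_{\theta_1}-P^n_{\theta_0}\|_{TV}-\|\bar P^n_{\theta_1}-\bar P^n_{\theta_0}\|_{TV}\Big| .
\end{equation}
We only perturb the first coordinate of a Brownian motion, so we may assume $d=1$. In the rescaled variables take $\theta_0=(1,0)$ and
$$\theta_1=\begin{cases}(1+u\cos\nu x,\ 0)&\text{if }\beta\le2,\\(1,\ u\cos x)&\text{if }\beta>2,\end{cases}
\qquad u=c_1\big(\eps^{\beta_*}\wedge n^{-1/2}\big).$$
The constant $\nu\in(0,1]$ is chosen below. For small $c_1$, both parameters belong to $\Theta_\beta$ in the original scale.

\emph{Step 1: reduction to Fisher informations.} In Fact \ref{f:par} we now have $|\mathsf k_t|\le Cut^{-1/2}\mathsf g_t$. Expand the first two terms of the series in $u$. The transition density of the diffusion takes the form
$$\varphi(\xi)\big(1+u\psi(x,\xi)+u^2\psi_u(x,\xi)\big),\qquad|\psi|+|\psi_u|\le C\mathsf g_1/\varphi\in L^2(\varphi).$$
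Here $\psi$ does not depend on $u$ and is periodic in $x$, and both $\psi$ and $\psi_u$ have mean zero under $\varphi$. The Euler scheme has an expansion of the same form. In either model, let $\mathcal L_i$ be the likelihood ratio after $i$ steps. Under $\theta_0$ we have $\E(\mathcal L_i-1)^2\le Cnu^2$, and
$$\mathcal L_n-1-u\sum_i\psi(x_i,\xi_i)=\sum_i\big\{(\mathcal L_i-1)\,u\,\psi(x_i,\xi_i)+\mathcal L_i\,u^2\psi_u(x_i,\xi_i)\big\}$$
is a martingale sum with $L^2$ norm at most $Cnu^2$.

The Gaussian random walk, reduced modulo the period, is uniformly ergodic and has the uniform invariant law. Let $\mathcal I$ be the average of $\int\psi(x,\xi)^2\varphi(\xi)\,d\xi$ over a period. By the martingale central limit theorem, $n^{-1/2}\sum_i\psi(x_i,\xi_i)$ converges in law to $\mathcal N(0,\mathcal I)$. It is also bounded in $L^2$. The total variation distance is therefore
\begin{equation}\label{eq:tv}
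\tfrac12\E|\mathcal L_n-1|=u\sqrt n\,\Big(\sqrt{\mathcal I/2\pi}+o(1)\Big)+O(nu^2).
\end{equation}

\emph{Step 2: the two informations differ.} Let $\beta\le2$. For the Euler scheme, $\psi=\frac12(\xi^2-1)\cos\nu x$ and $\mathcal I=1/4$. For the diffusion started at $x$, apply It\^o's formula to $(X_t-x)^2-t$ and to $(X_t-x)^3-3t(X_t-x)$. Taking expectations, dividing by $u$ and letting $u\to0$, we get
$$\int(\xi^2-1)\,\psi\varphi\,d\xi=m_0\cos\nu x,\qquad\int(\xi^3-3\xi)\,\psi\varphi\,d\xi=-3\nu m_1\sin\nu x,$$
where $m_j=\int_0^1t^je^{-\nu^2t/2}dt$. Bessel's inequality gives
$$\mathcal I\ge\frac{m_0^2}4+\frac{3\nu^2m_1^2}4=\frac14+\frac{\nu^2}{16}+O(\nu^4).$$
We fix $\nu$ so small that this exceeds $1/4$.

Let $\beta>2$. For the Euler scheme, $\psi=\xi\cos x$ and $\mathcal I=1/2$. For the diffusion, Girsanov's theorem gives
$$\psi(x,W_1)=\E[\mathcal M_x\,|\,W_1],\qquad\mathcal M_x=\int_0^1\cos(x+W_t)\,dW_t .$$
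The average of $\E\mathcal M_x^2$ over a period is $1/2$. The variable $2W_{1/2}-W_1$ is independent of $W_1$, and its covariance with $\mathcal M_x$ is $2(1-e^{-1/4})^2\cos x$. So $\mathcal M_x$ is not a function of $W_1$ when $\cos x\ne0$. It follows that $\mathcal I<1/2$.

\emph{Step 3: conclusion.} By \eqref{eq:two} and \eqref{eq:tv}, $\Delta(\mo_n,\Qi_n)\ge c\,u\sqrt n-Cnu^2$ for $n$ large, with $c$ and $C$ independent of $c_1$. Since $u\sqrt n=c_1\big(1\wedge(n\Delta_n^{\beta_*})^{1/2}\big)$, it suffices to take $c_1$ small.\qed

\appendix
\section{Background}

\subsection{Le Cam distance}

Let $\mo=(P_\theta)_{\theta\in\Theta}$ and $\Qi=(\bar P_\theta)_{\theta\in\Theta}$ be dominated experiments on Polish spaces. The deficiency of $\mo$ with respect to $\Qi$ is
$$\delta(\mo,\Qi)=\inf_{\mathsf K}\sup_\theta\|\mathsf KP_\theta-\bar P_\theta\|_{TV},$$
where $\mathsf K$ runs over Markov kernels and $\|\cdot\|_{TV}$ is half the $L^1$ distance. The Le Cam distance $\Delta(\mo,\Qi)$ is the larger of the two deficiencies. See \cite{LeCam} for its interpretation in terms of risks. The squared Hellinger distance between densities $f$ and $g$ is $\int(\sqrt f-\sqrt g)^2$.

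\begin{fact}\label{f:hell}
Suppose that two Markov chains start from the same point, and that their transitions from every point are within Hellinger distance $h$. Then their laws over $n$ steps are within Hellinger distance $h\sqrt n$, and hence within total variation distance $h\sqrt n$.
\end{fact}

Indeed, integrating from the last step backwards shows that the Hellinger affinity is at least $(1-h^2/2)^n$.

\begin{lemma}\label{l:flow}
Let $p^\tau$, $\tau\in[0,1]$, be probability densities on a Euclidean space, continuously differentiable in $(\tau,x)$, and let $P^\tau$ be the corresponding laws. Let $V^\tau(x)$ be a compactly supported vector field, Lipschitz in $(\tau,x)$. Its flow $F$ from time $0$ to time $1$ is a homeomorphism, and
$$\|P^0\circ F^{-1}-P^1\|_{TV}\le\frac12\int_0^1\!\!\int\big|\partial_\tau p^\tau+\dv(p^\tau V^\tau)\big|\,dx\,d\tau .$$
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz and compactly supported, with $|f|\le1$. Let $f_\tau$ be its composition with the flow from time $\tau$ to time $1$. Then $\partial_\tau f_\tau+V^\tau\cdot\nabla f_\tau=0$ almost everywhere. Integrating by parts,
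$$\int f\,dP^1-\int f\circ F\,dP^0=\int_0^1\!\!\int f_\tau\,\big(\partial_\tau p^\tau+\dv(p^\tau V^\tau)\big)\,dx\,d\tau .$$
Take the supremum over $f$.
\end{proof}

\subsection{Transition densities and small ball probabilities}

\begin{fact}[Parametrix expansion, see \cite{Friedman}, Chapter 1]\label{f:par}
Let $a$ and $b$ be bounded and H\"older continuous, with $a$ uniformly elliptic. Put
\begin{align*}
\mathsf q_t(x,y)&=\varphi_{ta(y)}(y-x),\\
\mathsf k_t(x,y)&=\tfrac12\tr\big[(a(x)-a(y))\,(\nabla^2\varphi_{ta(y)})(y-x)\big]-b(x)\cdot(\nabla\varphi_{ta(y)})(y-x),
\end{align*}
and $(f\circledast f')_t(x,y)=\int_0^t\!\int f_{t-s}(x,z)f'_s(z,y)\,dz\,ds$. The transition density of \eqref{eq:sde} is $\sum_{r\ge0}\mathsf q\circledast\mathsf k^{\circledast r}$, where the term $r=0$ is $\mathsf q$.
\end{fact}

\begin{fact}[See \cite{CW}]\label{f:cw}
Let $Z$ be a random vector in $\R^{2d}$ with density at most $C_0e^{-c_0|z|^2}$. Let $\pi$ be a real polynomial of degree at most two, having a coefficient of modulus at least $u$. Then $\p(|\pi(Z)|\le t)\le C\sqrt{t/u}$, where $C$ depends only on $d$, $C_0$ and $c_0$.
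\end{fact}

This is the Carbery--Wright inequality for the dominating Gaussian measure, combined with the equivalence of norms on polynomials of degree at most two.

\begin{thebibliography}{99}

\bibitem{BCLZ} L.~D. Brown, A.~V. Carter, M.~G. Low and C.-H. Zhang. Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift. \emph{Ann. Statist.} 32 (2004), 2074--2097.

\bibitem{BL} L.~D. Brown and M.~G. Low. Asymptotic equivalence of nonparametric regression and white noise. \emph{Ann. Statist.} 24 (1996), 2384--2398.

\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{Carter} A.~V. Carter. Deficiency distance between multinomial and multivariate normal experiments. \emph{Ann. Statist.} 30 (2002), 708--730.

\bibitem{CGR} F. Comte, V. Genon-Catalot and Y. Rozenholc. Penalized nonparametric mean square estimation of the coefficients of diffusion processes. \emph{Bernoulli} 13 (2007), 514--543.

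\bibitem{DR06} A. Dalalyan and M. Rei\ss. Asymptotic statistical equivalence for scalar ergodic diffusions. \emph{Probab. Theory Related Fields} 134 (2006), 248--282.

\bibitem{DR07} A. Dalalyan and M. Rei\ss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007), 25--47.

\bibitem{FZ} D. Florens-Zmirou. On estimating the diffusion coefficient from discrete observations. \emph{J. Appl. Probab.} 30 (1993), 790--804.

\bibitem{Friedman} A. Friedman. \emph{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{GL} V. Genon-Catalot and C. Lar\'edo. Asymptotic equivalence of nonparametric diffusion and Euler scheme experiments. \emph{Ann. Statist.} 42 (2014), 1145--1165.

\bibitem{Hoff} M. Hoffmann. $L_p$ estimation of the diffusion coefficient. \emph{Bernoulli} 5 (1999), 447--481.

\bibitem{Hyv} A. Hyv\"arinen. Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.} 6 (2005), 695--709.

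\bibitem{LeCam} L. Le Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

\bibitem{Mdiff} E. Mariucci. Asymptotic equivalence of discretely observed diffusion processes and their Euler scheme: small variance case. arXiv:1411.3684, 2014.

\bibitem{Mlevy} E. Mariucci. Asymptotic equivalence for pure jump L\'evy processes with unknown L\'evy density and Gaussian white noise. arXiv:1503.04530, 2015.

\bibitem{MN} G. Milstein and M. Nussbaum. Diffusion approximation for nonparametric autoregression. \emph{Probab. Theory Related Fields} 112 (1998), 535--543.

\bibitem{Moser} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{N96} M. Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} 24 (1996), 2399--2430.

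\bibitem{Reiss} M. Rei\ss. Asymptotic equivalence for inference on the volatility from noisy observations. \emph{Ann. Statist.} 39 (2011), 772--802.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}

\end{document}
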